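\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[marginratio=1:1,totalwidth=15.75cm,totalheight=22.275cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\dbar}{\overline{\partial}}
\renewcommand{\phi}{\varphi}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}

\begin{document}

\title[A straightening theorem]{A straightening theorem\\ for transcendental dynamics}
\author{Claude}
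\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that locally defined holomorphic dynamics, including recurrent dynamics, can be realised exactly by a transcendental entire function.

More precisely, let $\phi$ be holomorphic near a closed set $N\subsetneq\C$ with no bounded complementary components, and suppose that some non-negative continuous function does not decrease along orbits in $N$ and increases by a definite amount at points of $\partial N$. We prove that, on any closed subset of the interior of $N$, the map $\phi$ is quasiconformally conjugate to a transcendental entire function. No hyperbolicity, properness or escape is assumed.

As an application, we answer a question raised by Evdoridou, Mart\'i-Pete and Rempe: the boundary of a wandering domain can contain a fixed point. The domain can be bounded, and the fixed point can be repelling, parabolic or a Cremer point. In the opposite direction, at most one periodic point is accessible from any wandering domain of an entire function.
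\end{abstract}

\maketitle

\section{Introduction}

Since Fatou's paper \cite{Fat26} of 1926, much of our understanding of the iteration of transcendental entire functions has come from examples in which they behave differently from polynomials. Many of these examples are made in two stages. One first describes the desired behaviour by a model map, defined only on a part of the plane, and then looks for an entire function that imitates the model. It is natural to ask which models can be imitated, and how faithfully.

For a transcendental entire function $f$, we write $F(f)$ for the \emph{Fatou set}, the largest open set on which the iterates form a normal family, and $J(f)=\C\setminus F(f)$ for the \emph{Julia set}. A component of $F(f)$ is a \emph{wandering domain} if its forward images lie in pairwise different components. See \cite{Ber93} for background.

This paper concerns the realisation of models that have recurrent dynamics. Two kinds of realisation theorem are known. The first uses quasiconformal surgery and applies to models that are branched coverings of a special form. Douady and Hubbard \cite{DH85} showed that every polynomial-like map is conjugate to a polynomial, and Bishop \cite{Bis15} proved an analogous result for universal coverings onto the exterior of a disc whose domain stays away from that disc. The second kind uses approximation theory, and goes back to Eremenko and Lyubich \cite{EL87}. It has been used to prescribe the shapes of wandering domains by Boc Thaler \cite{BT21}, by Mart\'i-Pete, Rempe and Waterman \cite{MRW25} and by U\v{c}akar \cite{Uca26}. Evdoridou, Mart\'i-Pete and Rempe \cite{EMR26} proved that any holomorphic map on a sequence of disjoint compact sets that tend to infinity, each mapped into the next, can be realised up to a smooth conjugacy.

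In the last of these results the model is arbitrary on each piece, but no orbit visits a piece twice. This matters for the method. An indifferent fixed point, for instance, is destroyed by arbitrarily small perturbations, so no amount of accuracy in the approximation will reproduce it. We show that recurrence is nonetheless no obstacle, as long as it does not take place at the boundary of the model.

\begin{dfn}[Models with transient boundary]\label{dfn:model}
A \emph{model} is a pair $(N,\phi)$, where $N\subsetneq\C$ is closed and has non-empty interior, and $\phi$ is holomorphic and nowhere locally constant on a neighbourhood of $N$. The model has \emph{transient boundary} if there is a continuous function $u\colon N\to[0,\infty)$ such that, whenever $z$ and $\phi(z)$ both belong to $N$,
\[
u(\phi(z))\geq u(z),\qquad\text{and}\qquad u(\phi(z))\geq u(z)+1\quad\text{if }z\in\partial N.
\]
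\end{dfn}

\begin{thm}[Straightening theorem]\label{thm:main}
Let $(N,\phi)$ be a model with transient boundary, and suppose that $\C\setminus N$ has no bounded components. Let $X\subset\interior(N)$ be closed, let $Q\subset\C\setminus N$ be closed and discrete, and let $\eps>0$. Then there exist a transcendental entire function $f$ and a $(1+\eps)$-quasiconformal homeomorphism $\theta\colon\C\to\C$ such that
\begin{enumerate}[(a)]
\item\label{item:conj} $f\circ\theta=\theta\circ\phi$ on $X$;
\item\label{item:hybrid} $\dbar\theta=0$ almost everywhere on the set of points whose $\phi$-orbits never leave $X$;
\item\label{item:trap} $\theta(Q)$ lies in the basin of an attracting fixed point of $f$, and this fixed point is not in $\theta(N)$.
\end{enumerate}
\end{thm}

\begin{ex}\label{ex:block}
If $\phi(\partial N)\cap N=\emptyset$, then the boundary is transient, with $u=0$. This covers polynomial-like maps, but $N$ may be unbounded, and $\phi$ need not be proper or have finite degree. For example, given any sequence of polynomials of degree at least two, we may conjugate them by affine maps so that they are polynomial-like inside disjoint discs tending to infinity. Hence a single entire function has polynomial-like restrictions that are hybrid equivalent to all of them.
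\end{ex}

Part~\ref{item:trap} allows us to place the boundary of an invariant set in the Julia set. Recall that a closed set $X\subsetneq\C$ is an \emph{Arakelian set} if every $z\notin X$ can be joined to infinity by an arc in $\C\setminus X$, in such a way that these arcs tend uniformly to infinity as $z\to\infty$.

\begin{thm}[Realising dynamics on closed sets]\label{thm:closed}
Let $X$ be a non-empty Arakelian set, and let $\phi$ be holomorphic and nowhere locally constant on an open set $O\supset X$, with $\phi(X)\subset X$. Suppose that there are a compact set $K\subset X$, possibly empty, and a continuous function $u\colon O\to[0,\infty)$ such that $u\circ\phi-u$ is non-negative wherever it is defined, and is bounded below by a positive constant outside each neighbourhood of $K$.

Then, for every $\eps>0$, there exist a transcendental entire function $f$ and a $(1+\eps)$-quasiconformal homeomorphism $\theta\colon\C\to\C$ such that
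\begin{enumerate}[(a)]
\item $f\circ\theta=\theta\circ\phi$ on a neighbourhood of $X$;
\item $\dbar\theta=0$ almost everywhere on $X$; in particular, $\theta$ is conformal on $\interior(X)$;
\item\label{item:julia} $\theta(x)\in J(f)$ for every $x$ whose $\phi$-orbit is unbounded and contained in $\partial X$.
\end{enumerate}
\end{thm}

\begin{rmk}
The escaping dynamics realised by entire functions in \cite[Theorems~1.1 and~1.5]{EMR26} corresponds to the case where $K=\emptyset$, the set $X$ is a union of disjoint full compact sets $X_n\to\infty$ with $\phi(X_n)\subset X_{n+1}$, and $u=n$ near $X_n$. In that case our conjugacy holds on a neighbourhood of $X$, rather than just on $X$. On the other hand, the conjugacy of \cite{EMR26} is smooth and as close to the identity on each $X_n$ as one wishes, and we do not recover these two properties. As in \cite{EMR26}, we obtain no control over the singular values of $f$. We do not know whether the assumption of transient boundary can be omitted from Theorem~\ref{thm:main}.
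\end{rmk}

Let us indicate the idea of the proof. A quasiregular extension of $\phi$ to the plane usually cannot be straightened, because orbits may pass infinitely often through the region where it is not holomorphic. We therefore never iterate the extension. We place a Beltrami coefficient on a collar near $\partial N$, spread it using $\phi$ alone, and integrate it to a map $\theta$. We then extend $\theta\circ\phi$, rather than $\phi$, across the collar to a function that is holomorphic outside. This produces a new coefficient on the collar, and a fixed point of this procedure gives the entire function. Fixed point theorems have been combined with quasiconformal constructions before, for prescribing the orbits of singular values; see \cite{BL19,MS20}.

\subsection*{Applications}
Prochorov, Rempe and Waterman \cite{PRW26}, Drach, Pardo-Sim\'on and U\v{c}akar \cite{DPU26} and Ye \cite{Ye26} recently proved that every point of a wandering domain of an entire function has an unbounded orbit. This leaves the question of what can happen on the boundary. Boundary orbits may behave quite differently from interior ones \cite{MRW25}, but it is pointed out in \cite[Section~1]{EMR26} that it is not known whether the boundary of a wandering domain can contain a fixed point. We answer this question by attaching a wandering domain to the filled Julia set $K(P)$ of a quadratic polynomial $P$.

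For $0\leq\alpha<1$ and $t\in(0,1)\setminus(\Z+\alpha\Z)$, consider the \emph{Sturmian angle}
\begin{equation}\label{eqn:angle}
\tau(\alpha,t)=\sum_{j=0}^{\infty}\frac{e_j}{2^{j+1}},\qquad\text{where}\quad e_j=\lfloor t+(j+1)\alpha\rfloor-\lfloor t+j\alpha\rfloor\in\{0,1\}.
\end{equation}

\begin{thm}[Attaching a wandering domain to a Julia set]\label{thm:attach}
Let $P$ be a monic quadratic polynomial with connected Julia set, and let $\Lambda\subset J(P)$ be the limit set of its external ray of angle $\tau(\alpha,t)$. Then there exist a transcendental entire function $f$, a quasiconformal homeomorphism $\theta\colon\C\to\C$ and a bounded simply connected wandering domain $U$ of $f$ such that
\begin{enumerate}[(a)]
\item $f\circ\theta=\theta\circ P$ near $K(P)$, and $\dbar\theta=0$ almost everywhere on $K(P)$;
\item $\overline{U}\cap\theta(K(P))=\theta(\Lambda)\subset\partial U$;
\item all other points of $\overline{U}$ tend to infinity under iteration.
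\end{enumerate}
If the ray lands, then $U$ is a Jordan domain.
\end{thm}

A periodic point in the Julia set is repelling, parabolic or a Cremer point. All three possibilities occur.

\begin{cor}[Fixed points on the boundary]\label{cor:fixed}
For each of these three types, there is a transcendental entire function with a bounded wandering domain $U$ whose boundary contains a fixed point of that type. In the repelling and parabolic cases, $U$ can be chosen to be a Jordan domain.
\end{cor}

In particular, the closure of a wandering domain need not be a wandering continuum for any iterate. For Jordan domains, one periodic point is the most that can occur.

\begin{thm}[Accessible periodic points]\label{thm:one}
Let $U$ be a wandering domain of a transcendental entire function. Then at most one periodic point of $\partial U$ is accessible from $U$.
\end{thm}

\subsection*{Notation}
We write $D(z,r)$ for the open disc of radius $r$ around $z$. The Beltrami coefficient of a quasiregular map $G$ is $\mu_G=\dbar G/\partial G$, and $\phi^*\mu=(\mu\circ\phi)\,\overline{\phi'}/\phi'$ is the pullback of $\mu$ by a holomorphic map $\phi$. Inequalities between Beltrami coefficients are understood to hold almost everywhere. A quasiconformal homeomorphism of $\C$ is \emph{normalised} if it fixes $0$ and $1$. For a function $v$ on a smooth curve, $v'$ is the derivative with respect to arc length, and $|v|_1=|v|+|v'|$.

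\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects the tools that we need, including a version of Carleman's theorem with parameters. Section~\ref{sec:smoothing} describes how to smooth a quasiconformal map. Theorems~\ref{thm:main} and~\ref{thm:closed} are proved in Sections~\ref{sec:main} and~\ref{sec:closed}. The wandering domains of Theorem~\ref{thm:attach} and Corollary~\ref{cor:fixed} are constructed in Section~\ref{sec:attach}, and Section~\ref{sec:one} contains the proof of Theorem~\ref{thm:one}.

\section{Preliminaries}\label{sec:prelim}

We use the following standard facts about quasiconformal maps; see \cite{AIM09}. Every measurable $\mu$ with $\|\mu\|_\infty<1$ is the Beltrami coefficient of a unique normalised quasiconformal map $\theta$, which depends holomorphically on $\mu$. If coefficients converge almost everywhere and are uniformly bounded away from $1$, then the corresponding maps converge locally uniformly. Normalised maps with a given bound on the dilatation form a compact family. Finally, if $H\in W^{1,2}_{\mathrm{loc}}(\C)$ is continuous and $\dbar H=\mu\,\partial H$, then $H\circ\theta^{-1}$ is entire.

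We also need Carleman approximation with control of the first derivative. If $Y\subset\C$ is a domain and $E\subset Y$ is relatively closed, then a \emph{hole} of $E$ is a component of $Y\setminus E$ that is relatively compact in $Y$.

\begin{thm}[Carleman approximation with derivatives]\label{thm:carleman}
Let $Y\subset\C$ be a domain, let $M\subset Y$ be a locally finite union of pairwise disjoint, properly embedded smooth curves (compact arcs are allowed), and let $K\subset Y$ be compact. Suppose that neither $M$ nor $K\cup M$ has holes. Let $b$ be a smooth function on $M$ that vanishes near $K$, and let $\eta\colon K\cup M\to(0,\infty)$ be continuous. Then there is a holomorphic function $g$ on $Y$ with $|g|<\eta$ on $K$ and $|g-b|_1<\eta$ on $M$.
\end{thm}

This is a special case of the theorem of Manne, {\O}vrelid and Wold \cite{MOW11}; see also the survey \cite{FFW20}. That theorem has one further hypothesis, namely that for each compact $K'\subset Y$ the union of the holes of $K'\cup M$ is relatively compact in $Y$. Here this is automatic. Indeed, we may enlarge $K'$ to a smoothly bounded set transverse to $M$. Then only finitely many components of $Y\setminus(K'\cup M)$ have a boundary point in $K'$, and the others are components of $Y\setminus M$.

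We need the approximating function to depend continuously on the data.

\begin{lem}[Approximation in families]\label{lem:family}
Let $N_1\subsetneq\C$ be a closed set with smooth boundary $\Gamma$ and with no bounded complementary components. Let $\Delta$ be a closed disc and $Q$ a closed discrete set, such that $N_1$, $\Delta$ and $Q$ are pairwise disjoint. Let $\Theta$ be a compact metric space, and let $(v_\theta)_{\theta\in\Theta}$ be smooth functions on $\Gamma$ that depend continuously on $\theta$ in the topology of locally uniform $C^1$ convergence. Finally, let $\eta\colon\Gamma\to(0,\infty)$ be continuous and let $r>0$.

Then there are holomorphic functions $g_\theta$ on a fixed neighbourhood of $\overline{\C\setminus N_1}$, depending continuously on $\theta$, such that
\[
|g_\theta-v_\theta|_1\leq\eta\quad\text{on }\Gamma,\qquad\text{and}\qquad |g_\theta|\leq r\quad\text{on }\Delta\cup Q.
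\]
\end{lem}
\begin{proof}
Let $Y$ be obtained from $\C$ by removing one interior point from each bounded component of $N_1$. Let $M$ consist of $\Gamma$ together with short disjoint segments through the points of $Q$, disjoint from $N_1\cup\Delta$. Neither $M$ nor $\Delta\cup M$ has holes in $Y$. By the observation above, there is an exhaustion $\Delta=K_0\subset K_1\subset\cdots$ of $Y$ by compact sets such that no $K_m\cup M$ has holes.

Let $(\chi_j)_{j\geq1}$ be a locally finite smooth partition of unity on $\Gamma$ with compact supports. Choose integers $m(j)\geq0$, tending to infinity with $j$, such that the support of $\chi_j$ is disjoint from $K_{m(j)}$. For each $j$, the functions $\chi_jv_\theta$ form a compact set in $C^1$. Hence there are finitely many members $b_{j,l}$ of this set, and a continuous partition of unity $(c_{j,l})_l$ on $\Theta$, such that
\[
\Bigl|\chi_jv_\theta-\sum_l c_{j,l}(\theta)\,b_{j,l}\Bigr|_1\leq2^{-j-1}\eta\qquad\text{for all }\theta\in\Theta.
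\]
By Theorem~\ref{thm:carleman}, there are holomorphic functions $g_{j,l}$ on $Y$ with $|g_{j,l}-b_{j,l}|_1\leq2^{-j-1}\eta$ on $\Gamma$, and with $|g_{j,l}|\leq2^{-j}r$ on $K_{m(j)}\cup Q$. The series
\[
g_\theta=\sum_j\sum_l c_{j,l}(\theta)\,g_{j,l}
\]
converges uniformly in $\theta$ and locally uniformly on $Y$, and has the required properties.
\end{proof}

\section{Smoothing of quasiconformal maps}\label{sec:smoothing}

The map that we shall have to extend is only quasiregular, whereas Lemma~\ref{lem:family} requires smooth data. We bridge the gap by averaging over discs of variable radius, in the spirit of the Beurling--Ahlfors extension \cite{BA56}.

Fix a smooth, radially symmetric function $\omega\geq0$, supported in the unit disc and with integral $1$. Let $\delta\geq0$ be a smooth function with $|\nabla\delta|\leq1/2$. For a continuous function $G$, define
\[
SG(z)=\int G\bigl(z+\delta(z)\zeta\bigr)\,\omega(\zeta)\,dA(\zeta)
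\]
at those $z$ for which $G$ is defined near the closed disc of radius $\delta(z)$ around $z$. The operator $S$ has the following properties.
\begin{enumerate}[(S1)]
\item $SG=G$ where $\delta=0$. If $G$ is holomorphic, then $SG=G$ everywhere, by the mean value property.
\item\label{item:kernel} Where $\delta>0$, we have
\begin{equation}\label{eqn:kernel}
SG(z)=\int G(\xi)\,\omega\Bigl(\frac{\xi-z}{\delta(z)}\Bigr)\frac{dA(\xi)}{\delta(z)^2}.
\end{equation}
So $SG$ is smooth there, and each of its derivatives depends continuously on $G$ with respect to locally uniform convergence.
\item\label{item:sobolev} If $G\in W^{1,2}_{\mathrm{loc}}$, then $SG\in W^{1,2}_{\mathrm{loc}}$. Indeed, the maps $z\mapsto z+\delta(z)\zeta$ are locally bi-Lipschitz, uniformly for $|\zeta|\leq1$.
\end{enumerate}

\begin{lem}[Dilatation after smoothing]\label{lem:smoothing}
There are absolute constants $C\geq1$ and $\kappa_0\in(0,1/2)$ with the following property. Suppose that $\delta(z_0)>0$, and that $G$ is injective and quasiconformal on $D(z_0,8\delta(z_0))$, with $|\mu_G|\leq\kappa\leq\kappa_0$. Then
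\[
\partial(SG)(z_0)\neq0\qquad\text{and}\qquad|\dbar(SG)(z_0)|\leq C\kappa\,|\partial(SG)(z_0)|.
\]
\end{lem}
\begin{proof}
After an affine change of variable, $z_0=0$ and $\delta(0)=1$; the bound on $\nabla\delta$ is unaffected. We may assume that $\kappa>0$. Extend $\mu_G$ by zero outside $D(0,8)$, and let $w_\lambda$ be the normalised map with coefficient $\lambda\mu_G/(2\kappa)$, where $|\lambda|<1$. These maps are uniformly bounded on $\overline{D(0,8)}$ and are holomorphic in $\lambda$. By the Schwarz lemma, $w=w_{2\kappa}$ satisfies $|w(z)-z|=O(\kappa)$ for $|z|\leq8$. Here and below, the implied constants are absolute.

If $\kappa_0$ is small, it follows that $h=G\circ w^{-1}$ is defined and conformal on $D(0,4)$. Multiplying $G$ by a constant, we may assume that $h'(0)=1$. By Koebe's distortion theorem,
\[
|G(z)-h(z)|=|h(w(z))-h(z)|=O(\kappa)\qquad\text{for }|z|\leq2.
\]
Near $0$ we have $SG=h+S(G-h)$. The first $z$-derivatives of the kernel in \eqref{eqn:kernel} at $z=0$ are bounded by an absolute constant. Hence $\partial(SG)(0)=1+O(\kappa)$ and $\dbar(SG)(0)=O(\kappa)$.
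\end{proof}

The constant $C$ is the reason for the assumption of transient boundary. The dilatation may be multiplied by $C$ each time an orbit passes through the collar, and the function $u$ will be used to compensate for this.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We may enlarge $X$ so that it has non-empty interior. Since $\C\setminus N$ is unbounded, we may also enlarge $Q$ so that it is unbounded. Choose a closed disc $\Delta$ that is disjoint from $N\cup Q$. After conjugating by a translation, $\Delta$ is centred at $0$.

Let $u$ be three times a function as in Definition~\ref{dfn:model}, and put
\[
V=\bigl\{z\in N\colon\phi(z)\notin N\ \text{ or }\ u(\phi(z))>u(z)+2\bigr\}.
\]
This set is relatively open in $N$ and contains $\partial N$. So $X'=X\cup(N\setminus V)$ is a closed subset of $\interior(N)$.

\subsection*{The collar}
Choose a closed set $N_1\subset\interior(N)$ with smooth boundary $\Gamma$, such that $X'\subset\interior(N_1)$ and $\Gamma$ contains no critical point of $\phi$. A suitable superlevel set of a smooth function will do. A bounded component of $\C\setminus N_1$ cannot meet $\C\setminus N$, all of whose components are unbounded. We add these bounded components to $N_1$, and may thus assume that there are none.

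Let $\Gamma\times[-1,1]$ be a properly embedded tubular neighbourhood of $\Gamma=\Gamma\times\{0\}$, with $\Gamma\times[-1,0]\subset N_1$. We choose it so thin that it lies in $\interior(N)\setminus X'\subset V$ and contains no critical point of $\phi$. Let $\pi$ be its projection onto $\Gamma$, and set
\[
B=\Gamma\times(-1,0),\qquad N_0=N_1\setminus(B\cup\Gamma).
\]
Then $N_0$ is closed and contains $X$.

On the open set $N_0\cup(\Gamma\times(-1,1))$, choose a smooth function $\delta\geq0$ that vanishes exactly on $N_0$ and satisfies $|\nabla\delta|\leq1/2$. We take $\delta$ so small that, whenever $\delta(z)>0$,
\begin{equation}\label{eqn:delta}
\begin{gathered}
D(z,8\delta(z))\subset V,\quad\phi\text{ is injective on this disc,}\\
\text{and }|u-u(z)|\leq1\text{ on it.}
\end{gathered}
\end{equation}
Let $S$ be the corresponding smoothing operator.

\subsection*{The family of changes of coordinate}
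Let $C$ and $\kappa_0$ be as in Lemma~\ref{lem:smoothing}. Fix $\kappa\in(0,\kappa_0]$ with $(1+\kappa)/(1-\kappa)\leq1+\eps$, and define
\[
k(z)=\begin{cases}\kappa\,(4C)^{-u(z)}&\text{if }z\in N,\\ 0&\text{otherwise.}\end{cases}
\]
By the definition of transient boundary and of $V$,
\begin{equation}\label{eqn:weights}
k\circ\phi\leq k\quad\text{on }N,\qquad\text{and}\qquad k\circ\phi\leq(4C)^{-2}\,k\quad\text{on }V.
\end{equation}
Let $\Theta$ be the set of normalised quasiconformal maps $\theta$ with $|\mu_\theta|\leq k$. A bound on the dilatation on an open set passes to locally uniform limits, and $k$ is upper semicontinuous. Hence $\Theta$ is compact. In particular, there is $r>0$ such that $D(0,2r)\subset\theta(\Delta)$ for all $\theta\in\Theta$.

\subsection*{Extending $\theta\circ\phi$ to the plane}
For $\theta\in\Theta$, let $F_\theta=S(\theta\circ\phi)$. Suppose that $z\in B\cup\Gamma$. By \eqref{eqn:delta} and \eqref{eqn:weights}, the map $\theta\circ\phi$ is injective and quasiconformal on $D(z,8\delta(z))$, and its Beltrami coefficient there has modulus at most $k(z)/(4C)$. So Lemma~\ref{lem:smoothing} gives
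\begin{equation}\label{eqn:F}
\partial F_\theta\neq0\qquad\text{and}\qquad|\dbar F_\theta|\leq\frac{k}{4}\,|\partial F_\theta|\qquad\text{on }B\cup\Gamma.
\end{equation}
By \ref{item:kernel} and the compactness of $\Theta$, the function $m=\min_{\theta\in\Theta}|\partial F_\theta|$ is continuous and positive on $B\cup\Gamma$.

Let $\chi\colon N_1\to[0,1]$ be smooth, equal to $1$ near $\Gamma$, and supported in $\Gamma\times[-1/2,0]$. The fibres of $\pi$ meet this support in compact sets. So there is a continuous function $\eta\colon\Gamma\to(0,\infty)$ such that every smooth function $e$ on $\Gamma$ with $|e|_1\leq\eta$ satisfies
\begin{equation}\label{eqn:error}
\bigl|\partial\bigl(\chi\cdot(e\circ\pi)\bigr)\bigr|+\bigl|\dbar\bigl(\chi\cdot(e\circ\pi)\bigr)\bigr|\leq\frac{km}{4}\qquad\text{on }B.
\end{equation}
Apply Lemma~\ref{lem:family} to $v_\theta=F_\theta|_\Gamma$, with this $\eta$ and with $r$ as above. We obtain holomorphic functions $g_\theta$. Put $e_\theta=(g_\theta-F_\theta)|_\Gamma$ and
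\[
H_\theta=\begin{cases}F_\theta+\chi\cdot(e_\theta\circ\pi)&\text{on }N_1,\\ g_\theta&\text{on }\C\setminus N_1.\end{cases}
\]
The two formulae agree on the smooth curves of $\Gamma$. By \ref{item:sobolev}, the function $H_\theta$ is continuous and belongs to $W^{1,2}_{\mathrm{loc}}(\C)$. It has the following properties.
\begin{enumerate}[(H1)]
\item\label{item:H1} On $N_0$, we have $H_\theta=\theta\circ\phi$. Hence $\dbar H_\theta=(\phi^*\mu_\theta)\,\partial H_\theta$ almost everywhere on $N_0$.
\item\label{item:H2} On $B$, the function $H_\theta$ is smooth. By \eqref{eqn:F} and \eqref{eqn:error},
\[
|\dbar H_\theta|\leq\frac{k}{2}\,|\partial F_\theta|\qquad\text{and}\qquad|\partial H_\theta|\geq\frac12\,|\partial F_\theta|>0.
\]
So $\nu_\theta=\mu_{H_\theta}|_B$ satisfies $|\nu_\theta|\leq k$. Moreover, $\nu_\theta(z)$ depends continuously on $\theta$ for each $z\in B$.
\item\label{item:H3} On $\C\setminus N_1$, the function $H_\theta$ is holomorphic, and $|H_\theta|\leq r$ on $\Delta\cup Q$.
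\end{enumerate}

\subsection*{The fixed point}
Let $\mathcal{C}$ be the set of measurable functions $\nu$ that vanish outside $B$ and satisfy $|\nu|\leq k$. It is a closed convex subset of the Fr\'echet space $L^2_{\mathrm{loc}}(\C)$.

Given $\nu\in\mathcal{C}$, we define a Beltrami coefficient $\mu[\nu]$ as follows. If there is $n\geq0$ such that $z,\dots,\phi^{n-1}(z)\in N_0$ and $\phi^n(z)\in B$, then this $n$ is unique, and we set $\mu[\nu](z)=((\phi^n)^*\nu)(z)$. At all other points we set $\mu[\nu]=0$. Then
\begin{equation}\label{eqn:spread}
\mu[\nu]=\phi^*\mu[\nu]\ \text{ on }N_0,\qquad\mu[\nu]=\nu\ \text{ on }B,\qquad\mu[\nu]=0\ \text{ elsewhere.}
\end{equation}
By the first inequality in \eqref{eqn:weights}, we have $|\mu[\nu]|\leq k$. So the normalised map $\theta[\nu]$ with this coefficient belongs to $\Theta$.

The map $\nu\mapsto\theta[\nu]$ is continuous. Indeed, if $\nu_j\to\nu$ in $\mathcal{C}$, then every subsequence has a further subsequence that converges almost everywhere. Preimages of null sets under the iterates of $\phi$ are null, so along this subsequence $\mu[\nu_j]\to\mu[\nu]$ almost everywhere, and $\theta[\nu_j]\to\theta[\nu]$.

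By \ref{item:H2} and dominated convergence, $\theta\mapsto\nu_\theta$ is a continuous map from $\Theta$ to $\mathcal{C}$. Hence
\[
T\colon\mathcal{C}\to\mathcal{C},\qquad T(\nu)=\nu_{\theta[\nu]},
\]
is continuous, and its image lies in a continuous image of the compact set $\Theta$. By the Schauder--Tychonoff theorem, $T$ has a fixed point $\nu$.

\subsection*{Conclusion}
Write $\theta=\theta[\nu]$ and $H=H_\theta$. Comparing \ref{item:H1}--\ref{item:H3} with \eqref{eqn:spread}, we see that $\dbar H=\mu_\theta\,\partial H$ almost everywhere in $\C$. Therefore
\[
f=H\circ\theta^{-1}
\]
is entire. On $N_0\supset X$ we have $f\circ\theta=H=\theta\circ\phi$, which proves \ref{item:conj} and shows that $f$ is not constant. A point whose orbit never leaves $X$ never reaches $B$, so $\mu_\theta$ vanishes almost everywhere on the set of such points. This proves \ref{item:hybrid}.

By \ref{item:H3}, we have $|f|\leq r$ on $\theta(\Delta)\supset D(0,2r)$ and on $\theta(Q)$. So $f$ has an attracting fixed point in $\theta(\Delta)$ whose basin contains $\theta(Q)$, which proves \ref{item:trap}. Finally, $f$ is bounded on the unbounded set $\theta(Q)$, and hence is transcendental.\qed

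\section{Realising dynamics on closed sets}\label{sec:closed}

To deduce Theorem~\ref{thm:closed}, we choose orbits that follow $\partial X$ for a long time, and then send them to an attracting basin. This device is also used in \cite{BT21,MRW25,EMR26}.

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Let $E$ be the set of points whose orbits are unbounded and contained in $\partial X$. Choose a sequence $(x_j)$ that is dense in $E$ and in which every term is repeated infinitely often. (If $E$ is empty, then this step is omitted.) Choose $n_j\geq1$ with $|\phi^{n_j}(x_j)|>j$.

Since $\phi$ is an open map and $\phi^{n_j}(x_j)\in\partial X$, there are points $y_j$ arbitrarily close to $x_j$ such that $q_j=\phi^{n_j}(y_j)\notin X$. Then none of the points $\phi^i(y_j)$ with $0\leq i\leq n_j$ belongs to $X$. We choose the $y_j$ successively, so close to $x_j$ that these points
\begin{itemize}
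\item lie in $O$ and are pairwise distinct;
\item satisfy $|\phi^i(y_j)-\phi^i(x_j)|<1/j$;
\item are closer to $X$ than all the points chosen earlier.
\end{itemize}
Then
\[
X'=X\cup\{\phi^i(y_j)\colon j\geq1,\ 0\leq i<n_j\}
\]
is a closed subset of $O$, and $Q=\{q_j\colon j\geq1\}$ is closed, discrete and disjoint from $X'$. Adding a point to $Q$ if necessary, we may assume that $Q\neq\emptyset$. The set $X'\setminus X$ is discrete in $\C\setminus X$, so arcs can be perturbed to avoid it, and $X'$ is an Arakelian set.

Cover $(\C\setminus O)\cup Q$ by a locally finite family of closed discs of radius at most $1$ that are disjoint from $X'$. Join each disc to infinity by an arc in $\C\setminus X'$, in such a way that the family of arcs is locally finite. The union $\Sigma$ of the discs and arcs is closed and disjoint from $X'$, and all of its components are unbounded. Let $N$ be the complement of an open neighbourhood of $\Sigma$ whose closure is disjoint from $X'$ and each of whose components meets $\Sigma$. Then
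\[
X'\subset\interior(N),\qquad N\subset O\setminus Q,
\]
and $\C\setminus N$ has no bounded components. Since $\partial N$ is closed and disjoint from $K$, a constant multiple of $u$ shows that $(N,\phi)$ has transient boundary.

Apply Theorem~\ref{thm:main} to $Q$ and to a closed neighbourhood of $X'$ in $\interior(N)$. The first two conclusions of Theorem~\ref{thm:closed} follow. Let $\mathcal{A}$ be the attracting basin that contains $\theta(Q)$. Then $\theta(y_j)\in\mathcal{A}$ for all $j$, and hence $\theta(E)\subset\overline{\mathcal{A}}$. On the other hand, $\theta(X)$ is closed and forward invariant, and does not contain the attracting fixed point. So it is disjoint from $\mathcal{A}$, and $\theta(E)\subset\partial\mathcal{A}\subset J(f)$.
\end{proof}

\section{Wandering domains attached to Julia sets}\label{sec:attach}

The wandering domain in Theorem~\ref{thm:attach} is obtained by thickening an external ray. Two adjustments are needed. The orbit of the ray may accumulate on the ray itself, so we make room for the thickened rays by Denjoy's construction. Also, $P$ would wrap the iterates of any open set around $K(P)$, so we change the map far away from $K(P)$.

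\begin{proof}[Proof of Theorem~\ref{thm:attach}]
We use the logarithm of the B\"ottcher coordinate, divided by $2\pi$, to identify $\C\setminus K(P)$ with the half-cylinder
\[
\{\zeta=x+iy\colon x>0,\ y\in\R/\Z\}.
\]
In this coordinate, $P(\zeta)=2\zeta$, and the ray of angle $\tau=\tau(\alpha,t)$ is $\{y=\tau\}$. We extend $x$ continuously to $\C$ by setting $x=0$ on $K(P)$.

\smallskip\noindent\emph{A circle homeomorphism.}
Blow up the orbits of $0$ and $t$ under the rotation by $\alpha$ into intervals. This gives an increasing homeomorphism $h\colon\R\to\R$ and a non-decreasing continuous map $\rho\colon\R\to\R$, both commuting with integer translations, such that $\rho\circ h=\rho+\alpha$. We can arrange that $\rho^{-1}(t)$ contains a non-degenerate closed interval $I^+$ whose iterates under $h$ are pairwise disjoint modulo $\Z$. For irrational $\alpha$ this is Denjoy's construction. For rational $\alpha$, we choose the first return map to $\rho^{-1}(t)$ to have no fixed points in the interior. After a change of coordinate, $\rho=0$ on $[-1/3,1/3]$.

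Let $s\in I^+$. Since $t+n\alpha\notin\Z$, we can write $h^n(s)=s_n+\lfloor t+n\alpha\rfloor$ with $s_n\in(1/3,2/3)$. In the notation of \eqref{eqn:angle},
\begin{equation}\label{eqn:itinerary}
h(s_n)=s_{n+1}+e_n\qquad(n\geq0).
\end{equation}

\smallskip\noindent\emph{The model map.}
Let $\psi$ be an increasing diffeomorphism of $\R$ that commutes with integer translations and satisfies $\psi(y)=2y$ for $y\in[0.3,0.7]$. Define a quasiconformal homeomorphism $\Psi\colon\{x\geq1\}\to\{x\geq2\}$ by
\[
\Psi(x+iy)=\begin{cases}x+1+i\bigl((2-x)\psi(y)+(x-1)y\bigr)&\text{if }1\leq x\leq2,\\ x+1+iy&\text{if }x\geq2.\end{cases}
\]
Let $O$ be the complement in $\C$ of the arc $\{x=1,\ y\notin(0.3,0.7)\}$. Define $\phi$ on $O$ to be $P$ where $x\leq1$, and $\Psi$ where $x\geq1$. Then $\phi$ is quasiregular, and
\begin{equation}\label{eqn:green}
x\circ\phi=x+\min(x,1).
\end{equation}

\smallskip\noindent\emph{An invariant foliation.}
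Foliate the annulus $\{1\leq x\leq2\}$ by the straight segments from $1+is$ to $2+i\psi(h^{-1}(s))$, for $s\in\R$. Pull this foliation back by the iterates of $P$, and push it forward by the iterates of $\Psi$. Concatenating the segments gives a foliation of the half-cylinder whose leaves are graphs over $x\in(0,\infty)$. We label the leaf through $1+is$ by $s\in\R/\Z$, and use $(x,s)$ as topological coordinates. The leaf $h(s)$ passes through $2+i\psi(s)$. Hence
\begin{equation}\label{eqn:product}
\phi(x,s)=\bigl(x+\min(x,1),\,h(s)\bigr)\qquad\text{for }s\in[1/3,2/3].
\end{equation}

Let $s\in I^+$. We claim that the leaf $s$, lifted to the half-plane, meets $\{x=2^{-n}\}$ at height
\begin{equation}\label{eqn:height}
y_n=2^{-n}s_n+\sum_{j<n}e_j2^{-j-1}.
\end{equation}
This is clear for $n=0$. By \eqref{eqn:itinerary}, we have $\psi(h^{-1}(s_{n+1}))=2s_n-e_n$. So, for every integer $m$, the segment that ends at $2+2i(s_n+m)$ begins at $1+i(s_{n+1}+e_n+2m)$. This gives the inductive step.

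By \eqref{eqn:height}, we have $|y_n-\tau|\leq2^{-n}$, and hence $|y-\tau|\leq x$ along the leaf when $x\leq1$. Thus the leaves labelled by $I^+$ stay within a bounded hyperbolic distance of the ray in $\C\setminus K(P)$. By Koebe's theorem, the Euclidean distance between corresponding points tends to zero uniformly as $x\to0$.

\smallskip\noindent\emph{The invariant set.}
Choose a non-degenerate closed interval $I\subset\interior(I^+)$, and for $n\geq0$ put
\[
W_n=\{0<x<n+1,\ s\in\interior(h^n(I))\}.
\]
These are bounded, simply connected and pairwise disjoint domains, and $\phi(W_n)=W_{n+1}$ by \eqref{eqn:product}. By the previous paragraph, $\overline{W_0}\cap K(P)=\Lambda$, and $W_0$ is a Jordan domain if the ray lands.

Let $\Omega\subset[1/3,2/3]$ be the set of accumulation points, modulo $\Z$, of the intervals $h^n(I)$ as $n\to\infty$. It is forward invariant under $h$, and is disjoint from the interior of every $h^n(I^+)$. The set
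\[
X=K(P)\cup\{s\in\Omega\}\cup\bigcup_{n\geq0}\overline{W_n}
\]
is closed, $X\subset O$, and $\phi(X)\subset X$. If a point does not belong to $X$, then neither does the part of its leaf that joins it to infinity. So $X$ is an Arakelian set. The points of $\partial W_n\setminus K(P)$ are dense in $\partial W_n$. Their orbits tend to infinity and are contained in $\partial X$.

\smallskip\noindent\emph{Straightening.}
Let $\mu$ be the Beltrami coefficient that equals $\mu_\Psi$ on $\{1<x<2\}$, equals its pullbacks under the iterates of $P$ on $\{0<x<1\}$, and vanishes elsewhere. It is $\phi$-invariant, and $\|\mu\|_\infty<1$. Let $\sigma$ be the normalised map with this coefficient. Then $\sigma\circ\phi\circ\sigma^{-1}$ is holomorphic on $\sigma(O)$. By \eqref{eqn:green}, it satisfies the hypotheses of Theorem~\ref{thm:closed} on the set $\sigma(X)$, with $K=\sigma(K(P))$ and $u=x\circ\sigma^{-1}$.

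We obtain a transcendental entire function $f$ and a conjugacy, whose composition with $\sigma$ we denote by $\theta$. Then $f\circ\theta=\theta\circ\phi$ near $X$, and $\dbar\theta=0$ almost everywhere on $K(P)$. The iterates of $f$ on $\theta(W_n)$ omit the open set $\C\setminus\theta(X)$, so $\theta(W_n)\subset F(f)$. By Theorem~\ref{thm:closed}\ref{item:julia}, we have $\theta(\partial W_n)\subset J(f)$. So the domains $\theta(W_n)$ are distinct Fatou components, and $U=\theta(W_0)$ is a wandering domain with the required properties.
\end{proof}

To treat Cremer points we need a ray that accumulates at such a point. Rays of this kind were found by S{\o}rensen \cite{Sor98} through repeated parabolic perturbation. We give a short version of the argument, which produces an angle of the form \eqref{eqn:angle}.

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
A topological conjugacy near a fixed point preserves its type. We have $\tau(0,1/2)=0$. The ray of angle $0$ lands at the repelling fixed point $1$ of $z^2$, and at the parabolic fixed point $1/2$ of $z^2+1/4$. So the first two cases follow from Theorem~\ref{thm:attach}.

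For the third, fix an irrational number $t\in(0,1)$. For $0<\alpha<1$, let $P_\alpha(z)=e^{2\pi i\alpha}z+z^2$, and let $R_\alpha$ be its external ray of angle $\tau(\alpha,t)$. Suppose that $\alpha_0\in(0,1)$ is rational. The rays of $P_{\alpha_0}$ that land at $0$ are permuted with combinatorial rotation number $\alpha_0$ \cite{GM93}. The doubling map has exactly one cycle with this rotation number, and it contains $\tau(\alpha_0,t)$ \cite{BS94}. Hence $R_{\alpha_0}$ lands at $0$.

Since $t+j\alpha_0\notin\Z$, each digit $e_j$ in \eqref{eqn:angle} is constant for $\alpha$ near $\alpha_0$. So $\tau(\alpha,t)$ is continuous at $\alpha_0$. The inverse of the B\"ottcher map of $P_\alpha$ also depends continuously on $\alpha$. Therefore, for each $n\geq1$, the set of $\alpha$ for which $R_\alpha$ meets $D(0,1/n)$ contains a neighbourhood of every rational number in $(0,1)$.

It follows that $R_\alpha$ accumulates at $0$ for a residual set of $\alpha$. By Cremer's theorem \cite[\S11]{Mil06}, the origin is a Cremer point of $P_\alpha$ for a residual set of $\alpha$, and $t\in\Z+\alpha\Z$ for only countably many $\alpha$. So we can choose $\alpha$ such that Theorem~\ref{thm:attach} applies to $P_\alpha$ and $\Lambda$ contains a Cremer fixed point.
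\end{proof}

\section{Accessible periodic points}\label{sec:one}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Suppose that two different periodic points $p,q\in\partial U$ of $f$ are accessible from $U$. Passing to an iterate, we may assume that both are fixed. Let $U_n$ be the Fatou component containing $f^n(U)$; then $p\in\partial U_n$ for all $n$. If some $U_n$ were multiply connected, then the components $U_m$ would tend uniformly to infinity as $m\to\infty$ (see \cite{Bak84,BRS13}). So every $U_n$ is simply connected.

Call a path $\gamma\colon[0,1]\to\C$ an \emph{$n$-path} if $\gamma(0)=p$, $\gamma(1)=q$ and $\gamma((0,1))\subset U_n$. The image of an $n$-path $\gamma$ contains an arc $\widehat{\gamma}$ from $p$ to $q$, which is again an $n$-path. Let $w\in J(f)\setminus\{p,q\}$. We claim that the change of $\arg(z-w)$ is the same along $\gamma$ and along $\widehat{\gamma}$. Indeed, $\log(z-w)$ has a holomorphic branch on $U_n$, and this branch has limits along $\gamma$ at both ends. The points of $\widehat{\gamma}$ near $p$ are of the form $\gamma(s)$ with $s$ near $0$, and similarly near $q$. So the limits along $\widehat{\gamma}$ are the same, which proves the claim.

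Choose an arc $\gamma_0$ that is a $0$-path, and an arc $\gamma_1\subset f(\gamma_0)$ that is a $1$-path. Together they bound a Jordan domain $G$. Since $U_0\neq U_1$, this domain meets $J(f)$.

For every $n$, the curve $f^n(\partial G)$ consists of an $n$-path and an $(n+1)$-path. By the claim, its winding number around $w$ equals that of a Jordan curve, and hence is at most $1$. By the argument principle, every $w\in J(f)\setminus\{p,q\}$ has at most one preimage under $f^n$ in $G$.

However, $J(f)$ is perfect, so $G$ contains two disjoint open discs that meet $J(f)$. Choose $w\in J(f)\setminus\{p,q\}$ that is not an exceptional value of $f$. By the blowing-up property of the Julia set \cite{Ber93}, the images of both discs under $f^n$ contain $w$ when $n$ is large. This is a contradiction.
\end{proof}

\begin{thebibliography}{MRW25}

\bibitem[AIM09]{AIM09} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

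\bibitem[Bak84]{Bak84} I.\,N. Baker, \emph{Wandering domains in the iteration of entire functions}, Proc. London Math. Soc. (3) \textbf{49} (1984), 563--576.

\bibitem[Ber93]{Ber93} W. Bergweiler, \emph{Iteration of meromorphic functions}, Bull. Amer. Math. Soc. (N.S.) \textbf{29} (1993), 151--188.

\bibitem[BRS13]{BRS13} W. Bergweiler, P.\,J. Rippon and G.\,M. Stallard, \emph{Multiply connected wandering domains of entire functions}, Proc. London Math. Soc. (3) \textbf{107} (2013), 1261--1301.

\bibitem[BA56]{BA56} A. Beurling and L. Ahlfors, \emph{The boundary correspondence under quasiconformal mappings}, Acta Math. \textbf{96} (1956), 125--142.

\bibitem[Bis15]{Bis15} C.\,J. Bishop, \emph{Models for the Eremenko--Lyubich class}, J. London Math. Soc. (2) \textbf{92} (2015), 202--221.

\bibitem[BL19]{BL19} C.\,J. Bishop and K. Lazebnik, \emph{Prescribing the postsingular dynamics of meromorphic functions}, Math. Ann. \textbf{375} (2019), 1761--1782.

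\bibitem[BT21]{BT21} L. Boc Thaler, \emph{On the geometry of simply connected wandering domains}, Bull. London Math. Soc. \textbf{53} (2021), 1663--1673.

\bibitem[BS94]{BS94} S. Bullett and P. Sentenac, \emph{Ordered orbits of the shift, square roots, and the devil's staircase}, Math. Proc. Cambridge Philos. Soc. \textbf{115} (1994), 451--481.

\bibitem[DH85]{DH85} A. Douady and J.\,H. Hubbard, \emph{On the dynamics of polynomial-like mappings}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 287--343.

\bibitem[DPU26]{DPU26} K. Drach, L. Pardo-Sim\'on and B. U\v{c}akar, \emph{Bounded-orbit wandering domains do not exist}, arXiv:2609.30103.

\bibitem[EL87]{EL87} A.\,E. Eremenko and M.\,Yu. Lyubich, \emph{Examples of entire functions with pathological dynamics}, J. London Math. Soc. (2) \textbf{36} (1987), 458--468.

\bibitem[EMR26]{EMR26} V. Evdoridou, D. Mart\'i-Pete and L. Rempe, \emph{Wandering dynamics of transcendental functions}, arXiv:2602.09952.

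\bibitem[Fat26]{Fat26} P. Fatou, \emph{Sur l'it\'eration des fonctions transcendantes enti\`eres}, Acta Math. \textbf{47} (1926), 337--370.

\bibitem[FFW20]{FFW20} J.\,E. Forn{\ae}ss, F. Forstneri\v{c} and E.\,F. Wold, \emph{Holomorphic approximation: the legacy of Weierstrass, Runge, Oka--Weil, and Mergelyan}, in: Advancements in complex analysis, Springer, 2020, 133--192.

\bibitem[GM93]{GM93} L.\,R. Goldberg and J. Milnor, \emph{Fixed points of polynomial maps. Part II. Fixed point portraits}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{26} (1993), 51--98.

\bibitem[M{\O}W11]{MOW11} P.\,E. Manne, N. {\O}vrelid and E.\,F. Wold, \emph{Holomorphic convexity and Carleman approximation by entire functions on Stein manifolds}, Math. Ann. \textbf{351} (2011), 571--585.

\bibitem[MRW25]{MRW25} D. Mart\'i-Pete, L. Rempe and J. Waterman, \emph{Eremenko's conjecture, wandering lakes of Wada, and maverick points}, J. Amer. Math. Soc. \textbf{38} (2025).

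\bibitem[MS20]{MS20} D. Mart\'i-Pete and M. Shishikura, \emph{Wandering domains for entire functions of finite order in the Eremenko--Lyubich class}, Proc. London Math. Soc. (3) \textbf{120} (2020), 155--191.

\bibitem[Mil06]{Mil06} J. Milnor, \emph{Dynamics in one complex variable}, third edition, Princeton University Press, 2006.

\bibitem[PRW26]{PRW26} N. Prochorov, L. Rempe and J. Waterman, \emph{Absence of bounded-orbit wandering domains}, arXiv:2609.28279.

\bibitem[S{\o}r98]{Sor98} D.\,E.\,K. S{\o}rensen, \emph{Describing quadratic Cremer point polynomials by parabolic perturbations}, Ergodic Theory Dynam. Systems \textbf{18} (1998), 739--758.

\bibitem[U\v{c}a26]{Uca26} B. U\v{c}akar, \emph{On the geometry of unbounded wandering domains}, arXiv:2606.23842.

\bibitem[Ye26]{Ye26} Z. Ye, \emph{Hyperbolic area methods in meromorphic dynamics and elliptic polynomial skew products}, arXiv:2609.30067.

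\end{thebibliography}

\end{document}
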